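\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the Friedlander-Gordon-Tannenbaum\\ conjecture for large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedlander, Gordon, and Tannenbaum conjectured that if the elements of a finite abelian group $G$ sum to zero and $k\geq 2$ divides $|G|-1$, then $G$ has an orthomorphism whose cycles, apart from the fixed point $0$, all have length $k$. M\"uyesser proved this for large groups. We give a short proof which treats all $k\geq 3$ at once and does not use the random Hall-Paige theorem. It yields every cycle type with one fixed point and no $2$-cycle.
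\end{abstract}

\section{Introduction}

A permutation $\phi$ of a finite abelian group $G$ is an \textbf{orthomorphism} if $x\mapsto \phi(x)-x$ is a permutation too. Summing over $x$ shows that a group with an orthomorphism satisfies $\sum G=0$, which is the abelian form of the \textbf{Hall-Paige condition}. Hall and Paige \cite{HP} conjectured that the corresponding condition is sufficient in every finite group, and this was established by Wilcox, Evans, and Bray (see the book \cite{Evans}). For large groups there are two further proofs, an analytic one by Eberhard, Manners, and Mrazovi\'c \cite{EMM}, and a combinatorial one by M\"uyesser and Pokrovskiy \cite{MP}, whose \emph{random Hall-Paige theorem} applies also to random-like subsets of a group.

An orthomorphism has exactly one fixed point. The following conjecture \cite{FGT} concerns the lengths of its other cycles.

\begin{conjecture}[Friedlander, Gordon, and Tannenbaum, 1981]\label{conj}
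Suppose that $G$ is an abelian group of order $n$ with $\sum G=0$, and that $k\geq2$ divides $n-1$. Then some orthomorphism of $G$ fixes $0$ and has all its other cycles of length $k$.
\end{conjecture}

\begin{theorem}[M\"uyesser \cite{M}]\label{thm:fgt}
Conjecture~\ref{conj} holds whenever $n$ is large enough.
\end{theorem}

The proof in \cite{M} is the only one we know of. It has separate arguments for $3\leq k\leq 9$, for $10\leq k\leq \log^{10}n$, and for larger $k$. The first two use the random Hall-Paige theorem and a result of Alspach and Liversidge \cite{AL} on ordering small sets. The third uses a theorem on path factors from \cite{MP}, which rests on sorting networks.

We give a single argument for all $k\geq 3$ which needs none of these. Besides the Chernoff-Hoeffding bounds, it quotes two general facts, neither of which involves groups: the Molloy-Reed bound on the chromatic index of a hypergraph, and the existence of Montgomery's robustly matchable bipartite graphs. The argument does not need the cycles to have equal lengths, so we obtain the following.

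\begin{theorem}\label{thm:types}
Let $G$ be an abelian group of sufficiently large order $n$ with $\sum G=0$. If $k_1,\dots,k_r\geq 3$ sum to $n-1$, then $G$ has an orthomorphism which fixes $0$ and whose other cycles have lengths $k_1,\dots,k_r$.
\end{theorem}

Theorem~\ref{thm:fgt} follows. Indeed, if $k=2$ then $n$ is odd and $\phi(x)=-x$ works.

\begin{remark}
The concluding section of \cite{M} explains how to obtain certain mixed cycle types, and asks which types occur in general. Theorem~\ref{thm:types} answers this for large groups when there are no $2$-cycles.
\end{remark}

\section{Main theorem and overview of the proof}

\subsection{Definitions}

Throughout, $G$ is an abelian group of large order $n$, and all implied constants are absolute. We fix
\[\eps=10^{-8},\qquad \delta=n^{-2\eps}.\]
Let $\vec K_G$ be the complete directed graph on $G$ in which the edge $(x,y)$ has colour $y-x$. A subgraph is \textbf{rainbow} if no colour repeats. Let $\Omega$ be the disjoint union of two copies of $G$, whose \textbf{elements} are called \textbf{vertices} and \textbf{colours} respectively. A \textbf{$p$-random} subset contains each element independently with probability $p$. A set $B\subseteq G$ is \textbf{uniform} if $|\sum_{b\in B}\chi(b)|\leq n^{4/5}$ for every non-trivial character $\chi$ of $G$.

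A \textbf{link} is a triple $(u,v,\ell)$, where the \textbf{ends} $u,v$ are vertices, possibly equal, and $\ell\geq 2$ is the \textbf{length}. A \textbf{route} for it is a sequence of vertices $u=x_0,x_1,\dots,x_\ell=v$. The route \textbf{uses} the vertices $x_1,\dots,x_{\ell-1}$ and the colours $x_i-x_{i-1}$. To \textbf{route a family of links with} $W\subseteq\Omega$ is to choose routes which together use each element of $W$ exactly once, and use nothing else.

\begin{observation}\label{obs}
If links $(u_j,v_j,\ell_j)$ can be routed with $W$, then $W$ consists of $\sum(\ell_j-1)$ vertices and $\sum\ell_j$ colours, and these colours sum to $\sum (v_j-u_j)$.
\end{observation}

Let $F$ be a disjoint union of directed cycles of length at least $3$. We always regard $F$ as cut into \textbf{segments}, as follows. A cycle of length at most $9$ is a single closed segment, with an arbitrary vertex serving as both its ends. A longer cycle is cut into paths with between $5$ and $9$ edges. The ends of segments are \textbf{anchors}, and the other vertices are \textbf{interior}. Each anchor starts exactly one segment and finishes exactly one, and no two anchors are adjacent.

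Given a set $V$ of vertices and a set $C$ of colours, a \textbf{partial embedding} of $F$ is an injection from a subset of $V(F)$ to $V$ under which the edges with both ends embedded receive distinct colours from $C$. It \textbf{uses} these vertices and colours. It is an \textbf{embedding} if it is defined on all of $V(F)$.

\subsection{The main theorem, assuming two key lemmas}

\begin{theorem}[Main theorem]\label{thm:main}
Let $p\geq n^{-\eps}$, and let $R_1,R_2$ be independent $p$-random subsets of $G$. With probability $1-o(1)$ the following holds.

Let $V,C\subseteq G$ satisfy $|V|=|C|$, $|V\triangle R_1|,|C\triangle R_2|\leq n^{3/4}$, $0\notin C$ and $\sum C=0$. Let $F$ be any disjoint union of directed cycles of length at least $3$, with $|V|$ vertices in total. Then $\vec K_G$ contains a rainbow copy of $F$ with vertex set $V$ and colour set $C$.
\end{theorem}

To deduce Theorem~\ref{thm:types}, take $p=1$ and $V=C=G\setminus\{0\}$, and let $\phi$ fix $0$ and send every other vertex to its successor in the copy of $F$. Theorem~\ref{thm:main} also contains the randomised main theorem of \cite{M}, which is the case where all cycles have the same length $k\leq\log^{10}n$. (The condition $0\notin C$ is necessary, and is implicit there.)

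The first key lemma sets aside a small set $A$ which can finish any almost complete embedding.

\begin{lemma}[Zero-sum absorption]\label{lem:absorb}
With probability $1-o(1)$, a $\delta$-random set $S\subseteq\Omega$ has the following property. Let $|V|=|C|=|V(F)|\geq n^{1-\eps}/2$, $0\notin C$ and $\sum C=0$, and suppose that all but at most $2n^{3/4}$ elements of $S$ lie in $V\sqcup C$.

Then we can choose a set $A\subseteq V\sqcup C$ with $|A\setminus S|\leq 1$, declare all but at most $\delta n$ segments of $F$ \textbf{ordinary}, and \textbf{pin} some anchors to distinct vertices of $A$, so that the following hold.
\begin{itemize}
\item[(a)] The ordinary segments together have exactly $|V\setminus A|$ unpinned vertices, and at most $|C\setminus A|$ edges.
\item[(b)] Let $\psi$ be a partial embedding whose domain consists of the pinned anchors, the anchors of all ordinary segments, and the interiors of all but at most $n^{0.98}$ ordinary segments. If $\psi$ respects the pinning and uses no other element of $A$, then $\psi$ extends to an embedding of $F$.
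\end{itemize}
\end{lemma}

The second provides the almost complete embedding. It allows arbitrary ends and an arbitrary set $J$ of extra colours, and this is how we use up what remains of $S$.

\begin{lemma}\label{lem:nibble}
Let $t\geq n^{0.999}$, and let $(u_j,v_j,\ell_j)$, $j\in[t]$, be links with $3\leq\ell_j\leq 9$, such that the $u_j$ are distinct and the $v_j$ are distinct. Let $V_0$ be a uniform set of vertices, $C_0$ a uniform set of colours, and $J$ a set of at most $t$ colours outside $C_0$. Suppose that
\[|V_0|\geq\sum(\ell_j-1)\quad\text{and}\quad |C_0|+|J|\geq\sum\ell_j.\]
Then all but at most $n^{0.98}$ of the links can be routed with a subset of $V_0\sqcup(C_0\cup J)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split $R_1\sqcup R_2$ into a $\delta$-random set $S$ and a $(p-\delta)$-random set $R'$. With probability $1-o(1)$, the set $S$ satisfies Lemma~\ref{lem:absorb}, and by Lemma~\ref{lem:hoeffding} below we have $|S|\leq3\delta n$, $|R_1|\geq pn-n^{2/3}$, and the non-trivial character sums over the vertices of $R'$ and over the colours of $R'$ are at most $n^{2/3}$ in modulus.

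Given $V,C,F$, put $N=|V|$, so that $N\geq n^{1-\eps}/2$ and $\delta n=o(N)$. Apply Lemma~\ref{lem:absorb}. The number $t$ of ordinary segments is at least $N/9-\delta n\geq N/10$, and the number $I$ of their interior vertices is at most $8N/9$.

Let $V'$ and $C_0$ be the sets of vertices and colours of $R'$ which lie in $(V\sqcup C)\setminus A$. Their non-trivial character sums have modulus at most $2n^{3/4}$, and $|V\setminus V'|,|C\setminus C_0|\leq4\delta n$. In particular $|V'|\geq I$, and $J:=C\setminus(A\cup C_0)$ has size at most $t$. By Lemma~\ref{lem:hoeffding} there is a uniform set $V_0\subseteq V'$ of size exactly $I$: take an $(I/|V'|)$-random subset of $V'$, and add or remove at most $n^{2/3}$ vertices.

By (a), we may map the unpinned anchors of ordinary segments bijectively to $V\setminus(A\cup V_0)$. Each ordinary segment now defines a link, and by (a) these links satisfy the hypotheses of Lemma~\ref{lem:nibble}. Route all but at most $n^{0.98}$ of them, and apply (b). As $|V|=|C|=|V(F)|$, the resulting embedding uses all of $V$ and $C$.
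\end{proof}

\subsection{Overview of the absorption argument}

The overall plan is that of \cite{M,MP}: build an absorber in a small random set using Montgomery's distributive absorption \cite{Mont}, embed almost everything by the nibble, and cover the leftover using the flexible part of the absorber. We also borrow three devices from those papers. Gadgets are described by linear forms. Vertices are exchanged by reversing two consecutive colours, and such exchanges are chained together. Colours, which Observation~\ref{obs} forbids us to exchange one at a time, are handled in pairs of a fixed sum.

Three changes make the proof short. First, we only ever embed segments of bounded length, so long cycles need no separate treatment. Second, all gadgets are made of links of length $2$, each with the colour that would close it to a triangle kept in reserve, so the same gadgets fit into cycles of every length. Third, leftover colours are covered by one explicit pattern (Lemma~\ref{lem:cover}). This replaces the zero-sum partitions that \cite{M} obtains from the random Hall-Paige theorem, as well as the problem of ordering their parts.

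\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains the quoted tools and a lemma for finding patterns. We prove Lemma~\ref{lem:nibble} in Section~\ref{sec:nibble} and Lemma~\ref{lem:absorb} in Section~\ref{sec:absorb}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

Hoeffding's inequality and a union bound over the $n$ characters give the following.

\begin{lemma}\label{lem:hoeffding}
If $B'$ is a $q$-random subset of $B\subseteq G$, then with probability $1-o(1)$ every character $\chi$, including the trivial one, satisfies $|\sum_{b\in B'}\chi(b)-q\sum_{b\in B}\chi(b)|\leq n^{2/3}$.
\end{lemma}

We use the nibble in the following form (see also \cite[Section 2]{EGJ} for this formulation).

\begin{theorem}[Molloy and Reed \cite{MR}]\label{thm:MR}
Fix $r\geq 2$ and $0<\beta<1$, and let $\Delta$ be large. Suppose that an $r$-uniform hypergraph has maximum degree at most $\Delta$, and that any two of its vertices lie together in at most $\Delta^{1-\beta}$ edges. Then its edges can be partitioned into at most $\Delta(1+\Delta^{-\beta/r}\log^5\Delta)$ matchings.
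\end{theorem}

\begin{lemma}[Montgomery \cite{Mont}]\label{lem:template}
For all large $h$ there is a bipartite graph of maximum degree at most $100$ with parts $X$ and $Z_0\sqcup Z_1$, where $|X|=3h$ and $|Z_0|=|Z_1|=2h$, such that for every $h$-subset $Z\subseteq Z_1$ there is a perfect matching between $X$ and $Z_0\cup Z$.
\end{lemma}

\subsection{Finding patterns}

Put $\alpha=0$ if $n$ is odd, and fix any $\alpha\in G\setminus 2G$ if $n$ is even. In both cases $2x=\alpha$ has at most one solution. The \textbf{partner} of a colour $c$ is $\alpha-c$, and a \textbf{domino} is a set $\{c,\alpha-c\}$ of two distinct non-zero colours. Distinct dominoes are disjoint.

A \textbf{form} is an expression $a_1t_1+\dots+a_dt_d+g$, where $a_i\in\mathbb Z$, $g\in G$, and the variables $t_i$ range over $G$. It is \textbf{primitive} if $\gcd(a_1,\dots,a_d)=1$. When the variables are chosen uniformly at random, a primitive form is uniformly distributed on $G$.

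\begin{definition}\label{def:pattern}
A \textbf{pattern} is a list of at most $500$ primitive forms in at most $500$ variables, with coefficients $|a_i|\leq 500$, each designated as a vertex or as a colour. We require that the difference of any two forms of the same kind either
\begin{itemize}
\item[(i)] vanishes with probability at most $1/n$, or
\item[(ii)] equals $\pm(2t_i-g)$ for some variable $t_i$ and some $g\neq0$.
\end{itemize}
An \textbf{instance} is the subset of $\Omega$ given by an assignment of the variables under which forms of the same kind take distinct values. A set $B\subseteq\Omega$ is \textbf{$r$-rich} if, whenever $|U|\leq r$, the set $B\setminus U$ contains an instance of every pattern.
\end{definition}

Condition (i) holds for a primitive form, for a non-zero constant, and for the difference $2f-\alpha$ between a primitive form $f$ and its partner. These are the only cases we need.

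\begin{lemma}\label{lem:rich}
For fixed $0<c\leq 1/1000$, an $n^{-c}$-random subset of $\Omega$ is $n^{1-501c}$-rich with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Fix a pattern in $d$ variables. The value $2t_i$ is uniform on the subgroup $2G$, which contains $0$. So it avoids any given $k$ non-zero values with probability at least $\max(1,|2G|-k)/|2G|\geq1/(k+1)$. The variables are independent, so with probability $\Omega(1)$ no difference of type (ii) vanishes. The probability that some difference of type (i) vanishes is $O(1/n)$. Hence $\Omega(n^d)$ assignments give instances.

By primitivity, each element arises from only $O(n^{d-1})$ assignments, so we can greedily pick $\Omega(n)$ disjoint instances. They lie in the random set independently, each with probability at least $n^{-500c}$. By Chernoff's bound, more than $n^{1-501c}$ of them do so, except with probability $\exp(-\Omega(\sqrt n))$. In that case no set of $n^{1-501c}$ elements meets them all. Finally, take a union bound over the $O(n^{500})$ patterns.
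\end{proof}

A single vertex, a single colour and a domino $\{t,\alpha-t\}$ are patterns. So is a \textbf{frame}, which consists of two vertices $u,v$ and the colour $u-v$.

\begin{lemma}\label{lem:route}
Let $(u,v,\ell)$ be a link with $\ell\leq9$, where $u\neq v$ if $\ell=2$. Then the elements used by a route for it form a pattern. If $\ell\geq3$, this remains true when the partners of its colours are added.
\end{lemma}

\begin{proof}
Take the colours $c_1,\dots,c_{\ell-1}$ as variables, and let $c_\ell=v-u-\sum_{i<\ell}c_i$. All the colours are primitive, as are the vertices $u+c_1+\dots+c_i$ $(0<i<\ell)$ and their differences. If $\ell=2$, then $c_1-c_2=2c_1-(v-u)$ is of type (ii). If $\ell\geq3$, then $c_i\pm c_j$ has a coefficient $\pm1$ whenever $i\neq j$.
\end{proof}

\section{Nibble with prescribed ends}\label{sec:nibble}

We give weights to the routes so as to obtain an almost perfect fractional matching, in the spirit of Kahn \cite{Kahn}. The weights are estimated by the usual counting argument for quasirandom graphs.

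\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
Put $M=n^{0.001}$, and define
\[f=\frac{n}{|V_0|}1_{V_0},\qquad g=\frac{n}{|C_0|}1_{C_0},\qquad g_2=\frac nt1_J+\Big(1-\frac{|J|}t\Big)g,\qquad g_i=g\ \ (i\neq2).\]
Since $|V_0|,|C_0|\geq t$, these functions take values in $[0,M]$, and they all have mean $1$. Give a route $x_0,\dots,x_\ell$ the weight
\begin{equation}\label{eq:weight}
n^{-(\ell-1)}\prod_{i=1}^{\ell-1}f(x_i)\prod_{i=1}^{\ell}g_i(x_i-x_{i-1}).
\end{equation}
We call the terms of the two products \emph{vertex factors} and \emph{edge factors}. There are at most $17$ factors.

The non-trivial Fourier coefficients of $f$ and $g$ have modulus at most $Mn^{-1/5}$. By Parseval's identity and the Cauchy-Schwarz inequality, for any $a,b\colon G\to[0,1]$, each of
\begin{equation}\label{eq:mix}
\E_{x,y}\,g(y-x)a(x)b(y)\qquad\text{and}\qquad \E_{x,y}\,f(x)a(y)b(\pm(y-x))
\end{equation}
is within $Mn^{-1/5}$ of $\E a\,\E b$.

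\begin{claim}\label{claim}
Let $\mathcal T$ be a set of links of the same length $\ell$. Suppose that at most one factor in \eqref{eq:weight} is altered, by multiplying its function by the indicator of a set. Let $\theta$ be the mean of the altered function, with $\theta=1$ if there is none. Then the routes for $\mathcal T$ have total weight $\theta|\mathcal T|+O(n^{5/6})$.
\end{claim}

\begin{proof}
Either end of a link determines the link, so the sum over $\mathcal T$ can be indexed by $x_0$ or by $x_\ell$, as convenient. The total weight is thus $n$ times an average over $\ell$ variables arranged in a cycle, with $x_0$ and $x_\ell$ counting as one variable. We remove the edge factors one at a time, by fixing all variables except the two ends of the edge and applying \eqref{eq:mix}. As $\ell\geq3$, no other factor depends on both ends. Each step changes the total by at most $M^{17}n^{4/5}\leq n^{5/6}$.

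By the first estimate in \eqref{eq:mix}, we can replace every unaltered edge factor except the second by $1$. Now one of $x_1,x_2$ has an unaltered vertex factor and lies on no remaining edge but the second. By the second estimate, we can replace this vertex factor by $1$, and the second edge factor by its mean. If an altered edge factor remains, do the same for it, using an end other than $x_0,x_\ell$. Only vertex factors are left, and the average factorises.
\end{proof}

Call the links and the elements of $V_0\sqcup(C_0\cup J)$ \emph{points}. A route \emph{contains} its link and the elements it uses. The \emph{load} of a point is the total weight of the routes containing it, counted with multiplicity. Apply Claim~\ref{claim} to each length and each position. It shows that the total weight is $t+O(n^{5/6})$, and that the load of any set $T$ of points is within $O(n^{5/6})$ of what it would be if the individual loads were
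\[1\ \text{ on links and on }J,\qquad \frac{\sum(\ell_j-1)}{|V_0|}\ \text{ on }V_0,\qquad\frac{\sum\ell_j-|J|}{|C_0|}\ \text{ on }C_0.\]
These numbers are at most $1$, so $T$ has load at most $|T|+O(n^{5/6})$. Taking $T$ to be the set of points of load greater than $1+n^{-1/12}$, we find that its size and its load are $O(n^{11/12})$. Discard the routes which meet $T$. Discard also the routes which use some element twice. As in Lemma~\ref{lem:route}, these are an $O(1/n)$ fraction of the routes for each link, so they have total weight $O(M^{17})$. Weight $t-O(n^{11/12})$ remains.

Next we bound the weight on a pair of points. For a given link, a given element occupies a given position in a $1/n$ fraction of the routes. Two given elements occupy two given positions in a $1/n^2$ fraction, unless the positions are $x_1$ and the first colour, or $x_{\ell-1}$ and the last colour. In these two cases the elements determine an end of the link, and hence the link. So the routes containing any two given points have total weight $O(M^{17}/n)\leq n^{-1/2}$.

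Put $\Delta=n^{10}$. Replace each remaining route of weight $w$ by $\lfloor w\Delta/(1+n^{-1/12})\rfloor$ copies of its set of at most $18$ points, and pad each copy to size $19$ with dummy points of its own. There are at most $n^9$ routes, so the resulting hypergraph has at least $\Delta(t-O(n^{11/12}))$ edges. Its degrees are at most $\Delta$ and its codegrees are at most $\Delta^{19/20}$. By Theorem~\ref{thm:MR}, it has a matching of size at least
\[\frac{t-O(n^{11/12})}{1+n^{-1/38}\log^5\Delta}\geq t-n^{0.98}.\qedhere\]
\end{proof}

\section{Zero-sum absorption}\label{sec:absorb}

Each construction in this section takes place in a rich set, and consists of choosing instances of patterns one after another. Each instance is required to avoid the colours $0$ and $-\alpha$, the elements given at the outset, and everything chosen earlier. We call its elements \textbf{new}. With $O(r)$ given elements and $O(r)$ choices, $O(r)$-richness suffices. We write $\kappa$ for a large absolute constant, which may differ between lemmas.

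\subsection{Cover-down step}

The next lemma uses up a set of colours with the correct sum, at the cost of whole dominoes only. Its pattern is a flow on a M\"obius ladder, and is reminiscent of the current graphs in \cite{Ringel}.

\begin{lemma}\label{lem:cover}
Let $(u_i,v_i,3)$, $i\in[21m]$, be links such that $v_i\neq u_j+\alpha$ for $i\neq j$, and such that the differences $v_i-u_i$ are either all zero or all distinct. Let $L$ be a set of $m$ colours with $0,-\alpha\notin L$ and
\[\sum L+31m\alpha=\sum_i(v_i-u_i).\]
Then, in any $\kappa m$-rich set, there are $42m$ new vertices and $31m$ new dominoes such that the links can be routed with these and $L$.
\end{lemma}

\begin{proof}
Split the links into $m$ blocks of $21$, and let $b_i$ be the sum of $v-u$ over the $i$th block.

\medskip\noindent\textbf{Step 1: seven colours for each block.} Write $L=\{a_1,\dots,a_m\}$, and define $\sigma_0=0$ and $\sigma_i=\sigma_{i-1}+b_i-a_i-31\alpha$. By hypothesis $\sigma_m=\sigma_0$, so we may read indices modulo $m$. For each $i$, choose a triple of new colours $t,\,t',\,\sigma_i-t-t'$ together with their partners. These six forms are a pattern, as in Lemma~\ref{lem:route}. Give the $i$th block the colour $a_i$, the $i$th triple, and the partners of the $(i-1)$th triple. These seven colours have sum
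\[a_i+\sigma_i+3\alpha-\sigma_{i-1}=b_i-28\alpha.\]
This step takes $3m$ dominoes. It remains to route each block with its seven colours, $28$ new dominoes and $42$ new vertices.

\medskip\noindent\textbf{Step 2: routing a block.} Let the seven colours be $c_1,\dots,c_7$. Choose distinct links $(p_i,q_i,3)$, $i\in[7]$, of the block such that
\[e_i:=q_i-p_i-c_i\notin\{0,\alpha\}.\]
If the differences are all zero, this is automatic because $c_i\notin\{0,-\alpha\}$. If they are distinct, each $c_i$ rules out at most two links. Relabel the other links of the block as $(u_j,v_j,3)$, $j\in[14]$. In the variables $w,t_1,\dots,t_7$, define
\[x_i=t_i,\quad x_{7+i}=e_i-t_i\quad(i\in[7]),\qquad y_0=w,\quad y_j=y_{j-1}+x_j+v_j-u_j-2\alpha\quad(j\in[14]).\]
The value of $\sum c_i$ from Step 1 gives $y_{14}=y_0$. Use the following routes.
\[
\begin{array}{c|c|c}
\text{link}&\text{colours, in order}&\text{vertices used}\\ \hline
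(p_i,q_i,3)&x_i,\ \ c_i,\ \ x_{7+i}&p_i+t_i,\ \ p_i+t_i+c_i\\
(u_j,v_j,3)&\alpha-y_{j-1},\ \ \alpha-x_j,\ \ y_j&u_j+\alpha-y_{j-1},\ \ v_j-y_j
\end{array}
\]
Besides the $c_i$, the colours are exactly $x_j,y_j$ $(j\in[14])$ and their partners. We check that these $56$ colours and the $42$ vertices form a pattern.

Up to a constant, $y_j$ is $w+\sum_{i\in T_j}t_i$, where $T_1,\dots,T_{14}$ are the distinct sets
\[\{1\},\ \{1,2\},\ \dots,\ \{1,\dots,7\},\ \{2,\dots,7\},\ \dots,\ \{7\},\ \emptyset.\]
Every form in our list is therefore, up to sign and a constant, one of the $21$ forms $t_i,y_j$. These are primitive, and the sum or difference of any two of them has a coefficient $\pm1$. So we need only compare forms that come from the same $t_i$ or the same $y_j$.

The two vertices from $t_i$ differ by $c_i\neq0$, and the two from $y_j$ differ by $v_j-u_{j+1}-\alpha\neq0$, where $u_{15}=u_1$. The two colours from $y_j$ are partners. The four colours from $t_i$ are $t_i$, $\alpha-t_i$, $e_i-t_i$ and $\alpha-e_i+t_i$. Any two of them are partners, or differ by the non-zero constant $\pm(e_i-\alpha)$, or differ by $\pm(2t_i-e_i)$, which is of type (ii). So we have a pattern, and a new instance of it routes the block.
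\end{proof}

\subsection{Distributive absorption}

A \textbf{slot} is a link $(u,v,2)$ with $u\neq v$. Its frame consists of the vertices $u,v$ and the colour $u-v$. A \textbf{gadget} is a family of slots with disjoint frames, together with a set $W$ of further elements, called its \textbf{stock}. The elements of the gadget are those of its frames and its stock. The gadget \textbf{accepts} a set $X$ of elements outside it if its slots can be routed with $W\cup X$.

\begin{lemma}\label{lem:gadget}
Let $1\leq d\leq100$. Let $X_1,\dots,X_d$ be disjoint, and either all single vertices, or all pairs of non-zero colours with the same sum. Then every $\kappa$-rich set contains a gadget with at most $\kappa$ elements which accepts each $X_i$.
\end{lemma}

\begin{proof}
Call such a gadget a \emph{switch} when $d=2$. A \emph{chain} on $X_1,\dots,X_d$ is a union of disjoint switches, the $j$th being for $X_j$ and $X_{j+1}$. It is empty if $d=1$. For each $i$, the chain accepts $\bigcup_{j\neq i}X_j$: the $j$th switch takes $X_j$ if $j<i$, and $X_{j+1}$ otherwise.

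\medskip\noindent\textbf{Case 1: two vertices $x\neq z$.} Take the slots $(u,\,x+y-u,\,2)$ and $(u',\,z+y-u',\,2)$. The first can be routed through either $x$ or $y$, in both cases with the colours $x-u$ and $y-u$. The second can be routed through either $z$ or $y$, with the colours $z-u'$ and $y-u'$. So, with $y$ and these four colours as stock, the gadget accepts both $\{x\}$ and $\{z\}$. Its elements are
\begin{align*}
\text{vertices: }&\ y,\quad u,\quad x+y-u,\quad u',\quad z+y-u';\\
\text{colours: }&\ x-u,\quad y-u,\quad 2u-y-x,\quad z-u',\quad y-u',\quad 2u'-y-z.
\end{align*}
As forms in $y,u,u'$, these are primitive. So are all differences of two forms of the same kind, except that the two frame colours differ by $2(u'-u)-(z-x)$. This is of type (ii) once we take $t=u'-u$ as a variable in place of $u'$. Hence we have a pattern, and we choose a new instance.

\medskip\noindent\textbf{Case 2: pairs $X_i=\{a_i,b_i\}$ with sum $\sigma$.} Take the slots $(u,u+s,2)$ and $(u',u'+s',2)$, and choose a new instance of
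\begin{align*}
\text{vertices: }&\ u,\quad u+s,\quad u+a_i,\quad u',\quad u'+s',\quad u'+b_i&&(i\in[d]);\\
\text{colours: }&\ {-s},\quad s-a_i,\quad -s',\quad s'-b_i&&(i\in[d]).
\end{align*}
This is a pattern in $u,s,u',s'$, since each relevant difference is primitive, a non-zero constant, $\pm(2s-a_i)$ or $\pm(2s'-b_i)$. Put everything outside the two frames in the stock. Routing the slots through $u+a_i$ and $u'+b_i$ uses these two vertices, the pair $X_i$, and the pair $P_i=\{s-a_i,\,s'-b_i\}$. By Case 1 we may add a chain on the vertices $u+a_j$ and a chain on the vertices $u'+b_j$, and these take the remaining vertices. It remains to add something which takes the pairs $P_j$ with $j\neq i$. All the $P_j$ have sum $\tau=s+s'-\sigma$.

Suppose first that $d=2$. Then we add a third slot $(w,w+\tau,2)$, and include in the above pattern the variable $w$, the vertices $w,\ w+\tau,\ w+s-a_1,\ w+s-a_2$, and the colour $-\tau$. Each additional difference is primitive or a non-zero constant. Put the two vertices $w+s-a_j$ in the stock, and add a switch for them. Routing the third slot through $w+s-a_j$ uses $P_j$, and the switch takes the other vertex. This completes the case $d=2$, so switches for pairs exist. For any other $d$, add a chain on $P_1,\dots,P_d$.

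\medskip\noindent\textbf{Case 3: vertices $x_1,\dots,x_d$.} Choose a new frame $u,v,u-v$ together with new colours $x_i-u$ and $v-x_i$ for $i\in[d]$. This is a pattern in $u,v$, as each relevant difference is primitive or a non-zero constant. Put the pairs $P_i=\{x_i-u,\,v-x_i\}$ in the stock. They all have sum $v-u$, so by Case 2 we may add a chain on them. To accept $\{x_i\}$, route the slot $(u,v,2)$ through $x_i$, which uses $P_i$, and let the chain take the other pairs.
\end{proof}

\begin{lemma}\label{lem:flex}
Let $h$ be large, and let $\mathcal Y$ be a set of vertices or a set of dominoes, with $h\leq|\mathcal Y|\leq2h$. Then every $\kappa h$-rich set contains a gadget with at most $\kappa h$ elements which accepts the union of any $h$ members of $\mathcal Y$.
\end{lemma}

\begin{proof}
Take the graph from Lemma~\ref{lem:template}, and delete $2h-|\mathcal Y|$ members of $Z_1$. Identify the rest of $Z_1$ with $\mathcal Y$, and identify $Z_0$ with $2h$ new vertices or new dominoes, as appropriate. For each $x\in X$, use Lemma~\ref{lem:gadget} to choose a new gadget which accepts each neighbour of $x$. Take the union of these gadgets, and add the elements of $Z_0$ to the stock. Given $h$ members of $\mathcal Y$, the perfect matching from Lemma~\ref{lem:template} tells each gadget which neighbour to accept.
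\end{proof}

\subsection{Proof of Lemma~\ref{lem:absorb}}

Put $\rho=\delta^{502}$, $\mu=\lceil 8n^{0.98}\rceil$ and $m=40\mu$. Subsample $S$ to obtain a $\rho$-random subset $S'$ of $\Omega$. By Lemmas~\ref{lem:hoeffding} and~\ref{lem:rich}, with probability $1-o(1)$ the set $S$ is $\delta^{501}n$-rich, the set $S'$ is $n^{0.99}$-rich, and $|S'|\leq3\rho n$. Fix such sets, let $V,C,F$ be given, and put $N=|V|$.

Let $B$ be the set $S'\cap(V\sqcup C)$ without the colour $-\alpha$. Let $Y$ be the set of vertices in $B$, and let $D$ be the set of dominoes contained in $B$. The set $B$ is $\Omega(n^{0.99})$-rich, so $|Y|,|D|=\Omega(n^{0.99})$, which is much larger than $m$. Steps 1 and 2 below make $O(\rho n)$ choices of new elements, all in $(S\setminus S')\cap(V\sqcup C)$. This is possible because that set is $\Omega(\delta^{501}n)$-rich and $\rho=o(\delta^{501})$.

\medskip\noindent\textbf{Step 1: the absorber.} Declare any $\mu$ anchors \emph{late}, and call a segment late if it has a late end. Let $\lambda=O(\mu)$ be the number of late anchors plus the number of interior vertices of late segments. Put
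\[h_1=|Y|-42m-\lambda,\qquad h_2=|D|-63m/2.\]
Two applications of Lemma~\ref{lem:flex} give a gadget $Q$ with $O(\rho n)$ elements which accepts any $h_1$ vertices of $Y$ together with any $h_2$ dominoes of $D$. If $-\alpha\in C$, choose a new colour $c$, add to $Q$ a gadget accepting $\{-\alpha,c\}$ from Lemma~\ref{lem:gadget}, and put these two colours in the stock. Let $z$ be the number of slots of $Q$. By Observation~\ref{obs}, the stock has $z-h_1$ vertices and $2z-2h_2$ colours.

\medskip\noindent\textbf{Step 2: placing the absorber in $F$.} There are at least $N/9-2\mu$ segments which are not late, and each meets at most two others. Since $\rho n=o(N)$, we can choose $z+21m$ vertex-disjoint ones, either all triangles or all non-triangles. Call them \emph{special}. The segments which are neither late nor special are the ordinary ones.

Next choose $21m$ links $(u_i,v_i,3)$, which we call \emph{gaps}. If the special segments are triangles, let $u_i=v_i$ be a new vertex. Otherwise let $u_i,v_i,u_i-v_i$ be a new frame, so that the differences $v_i-u_i$ are distinct. In both cases we avoid the translates by $\pm\alpha$ of the ends of earlier gaps, so that $v_i\neq u_j+\alpha$ for $i\neq j$.

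Assign each slot and each gap $(u,v,\ell)$ to its own special segment. Map the first vertex of that segment to $u$ and the vertex $\ell$ steps later to $v$, leaving the vertices between them for the end of the proof. Embed the rest of the segment as follows.
\begin{itemize}
\item If no edge remains, there is nothing to do.
\item If one edge remains, then the segment has length at most $4$ and so is closed. The edge receives the colour $u-v$ from the frame.
\item If at least two edges remain, map the last vertex of the segment to a new vertex, unless the segment is closed. Then join $v$ to it by a route of new elements, using Lemma~\ref{lem:route}.
\end{itemize}
Finally, map to new vertices those ends of late segments which are neither late nor already embedded. Call this partial embedding $\psi_1$. The pinned anchors are the anchors in its domain. Let $A$ consist of the elements used by $\psi_1$, the stock of $Q$, the set $Y$, and the colours of the dominoes in $D$. Only $-\alpha$ can lie in $A\setminus S$.

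\medskip\noindent\textbf{Step 3: proof of (a).} Apart from the unpinned vertices of ordinary segments, $\psi_1$ leaves $z+42m+\lambda$ vertices of $F$ unembedded. It leaves $(z-h_1)+|Y|$ vertices of $A$ unused, which is the same number. Apart from the edges of ordinary and late segments, it leaves $2z+63m$ edges uncoloured. It leaves $(2z-2h_2)+2|D|$ colours of $A$ unused, which is again the same number. As $|V|=|C|=|V(F)|$, this proves (a). More precisely, $|C\setminus A|$ is the number of edges in ordinary and late segments.

\medskip\noindent\textbf{Step 4: proof of (b).} Let $\psi$ be as in (b). Then $\psi\cup\psi_1$ is a partial embedding, and we extend it. From now on, new elements are taken from $B$, and colours are taken together with their partners. Thus we only take vertices of $Y$ and dominoes of $D$. We make $O(m)$ choices, which the richness of $B$ allows.

By (a), at most $8n^{0.98}\leq\mu$ vertices of $V\setminus A$ are unused. Place them at late anchors, and place new vertices at the other late anchors. Let $e$ be the number of edges in late segments and in unfinished ordinary segments, so that $e\leq9(2\mu+\mu/8)\leq m/2$. By Step 3, exactly $e$ colours of $C\setminus A$ are unused.

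Embed the late and the unfinished ordinary segments by Lemma~\ref{lem:route}. This takes $e$ dominoes and uses one colour of each. Let $L$ consist of their $e$ other colours, the $e$ unused colours of $C\setminus A$, and the colours of $m/2-e$ further new dominoes. Then $|L|=m$ and $0,-\alpha\notin L$.

Only the slots and gaps remain to be routed. The unused colours are those of $L$, those of the stock, and those of $|D|-m/2=h_2+31m$ dominoes. The differences around each cycle of $F$ sum to zero, and $\sum C=0$. Hence the unused colours sum to $\sum(v-u)$, taken over all slots and gaps. By Observation~\ref{obs}, the slots contribute the sum of the stock colours plus $h_2\alpha$. Subtracting, we get
\[\sum L+31m\alpha=\sum_{i=1}^{21m}(v_i-u_i).\]
So Lemma~\ref{lem:cover} routes the gaps with $L$, $42m$ new vertices and $31m$ new dominoes.

Now $z$ vertices of $F$ and $2z$ edges are left. Every unused element lies in the stock, in $Y$, or in an untouched domino of $D$. Comparing with the size of the stock, exactly $h_1$ vertices of $Y$ and $h_2$ dominoes of $D$ remain. The gadget $Q$ accepts them, and routing its slots completes the embedding of $F$. \qed

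\section{Concluding remarks}

\subsection{Cycles of length two}
A $2$-cycle of an orthomorphism uses a pair of colours $\{c,-c\}$, so cycle types with $2$-cycles are subject to further obstructions coming from the involutions of $G$. The corresponding problem on zero-sum partitions is solved for large groups in \cite{MP}. We have not determined which cycle types containing $2$-cycles occur.

\subsection{Small groups}
Like the proof in \cite{M}, ours needs $n$ to be very large. It says nothing about Conjecture~\ref{conj} for small groups.

\end{document}
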